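# THE FASTEST METAMATERIALS FOR BALLISTIC ELECTRONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The paper determines the shortest time in which a ballistic electron can cross, without reflection, a stack of semiconductors with positive and negative effective masses. At unit transmission a single negative-mass slab shortens the traversal time by less than a factor of two. We show that an aperiodic stack of the same two materials makes this time logarithmic, instead of linear, in the length. The optimum is obtained with sharp asymptotic constants for any finite set of materials, including its dependence on the number of layers and on a weak band nonparabolicity, and is reached by explicit structures. For a freely graded mass the optimum is found in closed form at every length. The logarithmic law can also be maintained over a fixed energy window, with transmission arbitrarily close to one.

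---

Left-handed materials, in which the permittivity and the permeability are both negative, reverse the phase advance of an electromagnetic wave and can compensate for its propagation through an ordinary medium¹. Ballistic electrons obey equations of the same form. Dragoman and Dragoman² identified the electronic left-handed material as a potential barrier with negative effective mass, and showed that a slab of it can either shorten or lengthen the traversal time.

The analogy was later used to obtain perfect tunnelling in HgCdTe heterostructures³, an electron perfect lens⁴, and periodic superlattices in which masses of opposite sign average to zero⁵. These superlattices, proposed for ultrafast transport, are the closest predecessors of the structures studied here. Their group velocity is finite, so the flight time remains proportional to the length. A delay that saturates with length occurs in the Hartman effect⁶, but with exponentially small transmission. Least delays have also been found for gratings of bounded coupling and for opaque optical stacks of bounded contrast⁷. To our knowledge, the least time for crossing an electronic metamaterial at unit transmission has not been determined. The aim of this paper is to find it, by proving lower bounds valid for all structures and constructing structures that meet them. The main result is Eq. (11).

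We consider normal incidence on a structure occupying $0\le z\le d$, between identical leads with mass $m_1>0$ and potential $V_1=0$. We set $\hbar=1$, except in final formulas. With $\phi=\psi'/m$, the Schrödinger equation reads

$$\psi'=m\phi,\qquad \phi'=-u\psi,\qquad u=2(E-V), \tag{1}$$

where $\psi$ and $\phi$ are continuous at the interfaces. The current $J=\mathrm{Im}(\psi^*\phi)$ is constant. An electron incident from the left has $\phi=iv\psi$ at $z=d$, where $v=(2E/m_1)^{1/2}$. We denote the transmission coefficient by $T$ and define the traversal time as

$$\tau=\frac1J\int_0^d\left(|\psi|^2+\kappa^2|\phi|^2\right)dz,\qquad \kappa=\frac1{2v_K}. \tag{2}$$

For constant masses $\kappa=0$, and (2) is the time used in Ref. 2. The second term accounts for nonparabolicity in the two-band Kane model⁵, where $\partial m/\partial E=1/(2v_K^2)$. We take the Kane velocity $v_K$ to be common to all materials, and $m$ then denotes the mass at the energy $E$.

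The choice among the usual tunnelling times⁸ does not matter at $T=1$. Indeed, (1) gives $(\psi^*\partial_E\phi-\phi^*\partial_E\psi)'=-2(|\psi|^2+\kappa^2|\phi|^2)$. Integration at an energy where the reflection vanishes shows that $\tau$ is the energy derivative of the transmitted phase. It is therefore both the dwell time and the wave-packet delay.

It is convenient to use the real variables

$$p=|\psi|^2/J,\qquad x=\mathrm{Re}(\psi^*\phi)/J,\qquad f=|\phi|^2/J, \tag{3}$$

in which $\tau=\int(p+\kappa^2f)\,dz$ and

$$p'=2mx,\qquad x'=mf-up,\qquad f'=-2ux,\qquad pf=1+x^2. \tag{4}$$

At $z=d$ we have $(p,x,f)=(1/v,0,v)$. At $z=0$ we have $f+v^2p=2v(2-T)/T$, and $T=1$ exactly when $(p,x,f)=(1/v,0,v)$ there as well. Equations (4) are invariant under $z\to-z$, $x\to-x$. Hence, if a section connects two states with $x=0$, its mirror image leads back to the first state.

Two cases serve for comparison. First, let all masses satisfy $m\ge m_+>0$, and let $u\le u_{\max}$. At $T=1$ the integral of $x'$ vanishes, so $m_+\int f\le u_{\max}\int p$. Since $pf\ge1$ implies $d^2\le\int p\int f$, we obtain

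$$\tau\ge d\,(m_+/u_{\max})^{1/2}. \tag{5}$$

No arrangement of a finite set of positive-mass materials escapes this linear law. Second, for the negative-mass slab, Eq. (7) of Ref. 2 reduces at $T=1$ to $\tau=(1+\alpha^2)d/(2v)$, with $\alpha$ the real impedance ratio. The slab thus gains less than a factor of two over free flight.

We first allow a freely graded mass, of any sign and magnitude, and require only $T=1$ and $|E-V(z)|\le W$. We take $\kappa=0$. Let $F=v\cosh^2(\sigma/2)$, $\sigma\ge0$, be the maximum of $f$, and put $\beta=(1-f/F)^{1/2}$. From (4) and $|u|\le2W$,

$$p-\frac1F=\frac{x^2+\beta^2}{f}\ge\frac{2\beta|x|}{f}\ge\frac{\beta|f'|}{2Wf}. \tag{6}$$

Since $f$ rises from $v$ to $F$ and returns to $v$,

$$\tau\ge\frac dF+\frac1W\int_v^F\frac{\beta\,df}{f}=\frac{d}{v\cosh^2(\sigma/2)}+\frac{\sigma-2\tanh(\sigma/2)}{W}. \tag{7}$$

For $\sigma>0$ the derivative of the right-hand side has the sign of $\sinh\sigma-2Wd/v$. Minimization over $\sigma$ gives

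$$\tau\ge\frac{\hbar}{W}\left[\sigma-\tanh\frac\sigma2\right],\qquad \sinh\sigma=\frac{2Wd}{\hbar v}. \tag{8}$$

This bound is the exact infimum for every $d$. To see this, take $u=-2W$ and any smooth positive $f$ with $f=v$ and $f'=0$ at both ends. Define successively

$$x=-f'/(2u),\qquad p=(1+x^2)/f,\qquad m=(x'+up)/f. \tag{9}$$

These functions satisfy (4), so the mass profile (9) has $T=1$. The parabola $f=F-4W^2(z-d/2)^2/F$, with $\sigma$ as in (8), equals $v$ at the ends and gives equality in (6). It can be approximated by admissible functions, uniformly and with convergence of $f'$ in mean square, and $\tau$ then tends to (8). The limiting structure is a graded left-handed slab with $m=-4W/f^2$, bounded by two thin matching layers.

The functional minimized here was used by Chen and Muga⁹ to bound the mean energy of a rapidly expanded harmonic trap, and (9) is the inverse engineering of the Ermakov equation employed there. For electrons, (8) gives $\tau\simeq d/v$ in short structures but only $(\hbar/W)\ln(Wd/\hbar v)$ in long ones. The optimal profile, however, needs arbitrarily small masses and singular matching layers.

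We therefore turn to stacks made from a fixed finite set of materials $(m_j,V_j)$, $m_j\ne0$, which includes the lead material and at least one negative mass. For each pair with $m_i>0>m_j$ let

$$E_{ij}=\frac{m_iV_j+|m_j|V_i}{m_i+|m_j|},\qquad \Delta=\max_{i,j}|E-E_{ij}|,\qquad \frac1{m_r}=\frac1{m_+}+\frac1{m_-}, \tag{10}$$

where $m_+$ and $m_-$ are the smallest moduli of the positive and of the negative masses. Here $E_{ij}$ is the mean potential of the mixture of $i$ and $j$ that has zero mean mass. With $1/m_{ij}=1/m_i+1/|m_j|$ we have $u_i/m_i-u_j/m_j=2(E-E_{ij})/m_{ij}$. Thus $\Delta=0$ only when all materials are impedance matched, and then the stack has no effect on $\tau$. We assume $\Delta>0$ and put $\ell=\hbar v/\Delta$.

Let $\tau_{\min}$ be the infimum of $\tau$ over all stacks of length $d$ with at most $N$ layers and $T=1$. We shall prove that

$$\boxed{\;\tau_{\min}=\bigl(1+o(1)\bigr)\left[\frac{\hbar}{\Delta}\ln\frac d\ell+B\right],\qquad B=\sqrt{\left(\frac d{v_K}\right)^2+\left(\frac{2m_rd^2}{\sqrt3\,\hbar N}\right)^2}\;} \tag{11}$$

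when $d/\ell$, $N\ell/d$ and $v_K/v$ tend to infinity at arbitrary relative rates, with $E$, $m_j$ and $V_j$ fixed. The value $v_K=\infty$ is allowed. An unrestricted number of layers corresponds to dropping the term containing $N$, which is bounded for $N\ge(d/\ell)^2$. The same law holds if $T=1$ is relaxed to $T\ge T_0$, for any fixed $T_0>0$. In the proof we also set $v=1$, and $C$ denotes constants independent of the stack, of $d$, of $N$ and of $\kappa$.

The logarithm is the time needed to accelerate and decelerate the electron. There are constants $c_\pm$ such that all materials satisfy

$$u-c_+m\le2\Delta,\qquad u-c_-m\ge-2\Delta. \tag{12}$$

Indeed, $c_+$ exists if $(u_i-2\Delta)/m_i\le(2\Delta-u_j)/|m_j|$ for all pairs $m_i>0>m_j$, and this is just $E-E_{ij}\le\Delta$. The argument for $c_-$ is the same with $u$ replaced by $-u$.

Put $n=p+f\ge2$ and $\xi=x/n$. From $pf=1+x^2$ we have $|\xi|\le1/2$, $\xi^2\le p/n$ and $2|\xi|\le p$. Equations (4) give

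$$(\ln n)'=2(m-u)\xi,\qquad \xi'=m-(m+u)\frac pn-2(m-u)\xi^2=m+O(p/n).$$

Define $G=\ln n+(c-1)\xi^2$, with $c=c_+$ for $\xi<0$ and $c=c_-$ for $\xi\ge0$. This function is absolutely continuous and differs from $\ln n$ by a bounded amount. By (12),

$$G'=-2\xi(u-cm)+O(p/n)\le p\,(2\Delta+Ce^{-G}). \tag{13}$$

Hence $[\ln(2\Delta e^G+C)]'\le2\Delta p$. Integrating, and applying the same argument to the mirror image, we find on any interval

$$\int_{z_1}^{z_2}p\,dz\ge\frac1{2\Delta}\left|\ln\frac{n(z_2)}{n(z_1)}\right|-C. \tag{14}$$

The term $B$ comes from the finite thickness of the layers and from the nonparabolicity. Consider a piece of thickness $a_k\le a$, with $a$ small, in which the mass keeps one sign. Let $\bar m_k$ be $m_+$ or $m_-$ according to this sign. The transfer matrix $M$ of (1) between two points $z,z'$ of the piece has $M_{11},M_{22}=1+O(a^2)$. Since $M_{12}$ is the integral of $mM_{22}$, it satisfies $|M_{12}|\ge(1-Ca^2)\bar m_k|z-z'|$. Moreover,

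$$\mathrm{Im}[\psi^*(z)\psi(z')]=JM_{12},\quad \mathrm{Im}[\psi^*(z)\phi(z')]=JM_{22},\quad \mathrm{Im}[\phi^*(z)\psi(z')]=-JM_{11}.$$

Any square-integrable complex function $\Psi$ obeys

$$2\iint\left(\mathrm{Im}[\Psi^*(z)\Psi(z')]\right)^2=\Bigl(\int|\Psi|^2\Bigr)^2-\Bigl|\int\Psi^2\Bigr|^2\le\Bigl(\int|\Psi|^2\Bigr)^2.$$

We apply this to $\Psi=(\psi,\kappa\phi)$, with each integration including a sum over the two components. The time $\tau_k$ spent in the piece then satisfies

$$\tau_k^2\ge2\iint\left(M_{12}^2+\kappa^2M_{11}^2+\kappa^2M_{22}^2\right)dz\,dz'\ge(1-Ca^2)^2\left(\frac{\bar m_k^2a_k^4}{3}+\frac{a_k^2}{v_K^2}\right). \tag{15}$$

An interval of length $D$ that meets at most $N$ layers consists of runs of alternating mass sign, at most $(N+1)/2$ of each sign. Cutting the runs into pieces no thicker than $a$ gives $\sum1/\bar m_k\le(N+1+2D/a)/(2m_r)$. The Cauchy–Schwarz inequality gives $\sum\bar m_ka_k^2\ge D^2/\sum(1/\bar m_k)$. Summing (15) with the Minkowski inequality, we find that the time spent in the interval is at least

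$$(1-Ca^2)\sqrt{\left(\frac D{v_K}\right)^2+\left(\frac{2m_rD^2}{\sqrt3\,(N+1+2D/a)}\right)^2}. \tag{16}$$

For $D=(1-o(1))d$, letting first $N/d\to\infty$ and then $a\to0$, this becomes $(1-o(1))B$.

The two contributions add. If $B\ge(\ln d)^2$, the logarithm in (11) is negligible and (16) with $D=d$ suffices. Otherwise we may assume $\tau\le2(\ln d)^2$, since a larger time already exceeds (11). Put $n_0=d/(\ln d)^3$. Because $p\ge1/n$, the set where $n\le n_0$ has length at most $n_0\tau=o(d)$. For $T\ge T_0$ the values of $n$ at both faces are bounded. There are therefore a first and a last point at which $n=n_0$, and they lie within $o(d)$ of the respective faces. By (14), the two outer intervals together contribute $(1-o(1))\Delta^{-1}\ln d$. By (16), the middle interval contributes $(1-o(1))B$. This proves the lower bound in (11).

We now construct stacks that reach it with $T=1$ exactly. They consist of a launcher, an accelerating section, a periodic section, and the mirror images of the first two.

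The launcher brings the incident state to $x=0$ and $f=f_0$, with $f_0$ large but independent of $d$. Since $\Delta>0$, some material has $u/m\ne1$, and the transfer matrix of a thin layer of it is not a rotation. By the singular value decomposition, this matrix is $\mathrm{diag}(1/\lambda,\lambda)$, $\lambda>1$, multiplied on both sides by rotations. Layers of the lead material produce every rotation, so a three-layer block realizes the diagonal matrix itself. Each block multiplies $f$ by $\lambda^2$ and preserves $x=0$. A fixed number of blocks therefore suffices.

For large $f$ and $|x|\le2$, Eqs. (4) give $x'=mf[1+O(f^{-2})]$. Thus $x$ increases in positive-mass layers and decreases in negative-mass layers, and we can specify each layer by the value of $x$ at which it ends. Up to factors $1+O(f^{-2})$,

$$dz=\frac{dx}{mf},\qquad d(f^2)=-\frac{4u}{m}\,x\,dx,\qquad p\,dz=\frac{1+x^2}{mf^2}\,dx. \tag{17}$$

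In particular, one such layer changes $f^2$ by a bounded amount.

For the accelerating section we choose a pair $i,j$ with $|E-E_{ij}|=\Delta$, fix $0<\varepsilon<1$, and put $x_0=-\mathrm{sgn}(E-E_{ij})$. One layer brings $x$ to $x_0-\varepsilon$. We then repeat a cycle in which material $i$ raises $x$ to $x_0+\varepsilon$ and material $j$ lowers it back. By (17), up to factors $1+O(f^{-2})$, one cycle gives

$$\delta(f^2)=\frac{16\Delta\varepsilon}{m_{ij}},\qquad \delta z=\frac{2\varepsilon}{m_{ij}f}=\frac{\delta f}{4\Delta},\qquad \int p\,dz=\frac{4\varepsilon(1+\varepsilon^2/6)}{m_{ij}f^2}=\frac{1+\varepsilon^2/6}{2\Delta}\,\delta\ln f. \tag{18}$$

We stop when $f$ first exceeds a chosen value $F\le1/\kappa$ at the end of a cycle. One more layer returns $x$ to zero, with $f=F[1+O(F^{-2})]$. The section has length $O(F)$ and contains $O(F^2/\varepsilon)$ layers. The errors in (18) sum to a bounded time, because $\int f^{-2}d\ln f$ converges, and $\kappa^2\int f\,dz=O(\kappa^2F^2)$ is also bounded. The time spent in the launcher and this section is therefore at most $(1+\varepsilon^2/6)(2\Delta)^{-1}\ln F+C$.

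The periodic section uses the two lightest materials. The positive-mass one raises $x$ from $0$ to a value $X\le\sqrt3$, the negative-mass one lowers it to $0$, and the mirror image of these two layers completes the cell. By the mirror symmetry, each cell restores the state exactly. Adjacent layers of the same material merge, so each cell adds two layers. By (17), up to factors $1+O(F^{-2})$, the cell has length $2X/(m_rF)$, and

$$\frac{\text{layers}}{\text{length}}=\frac{m_rF}{X},\qquad \frac{\text{time}}{\text{length}}=\frac{1+X^2/3}{F}+\kappa^2F. \tag{19}$$

After a whole number of cells, the mirror images of the accelerating section and the launcher restore the incident state, so $T=1$. A final layer of lead material, shorter than one cell, makes the length exactly $d$.

It remains to choose

$$\nu=(1-\varepsilon)\frac Nd,\qquad \frac1{F_*^2}=\kappa^2+\frac{m_r^2}{3\nu^2},\qquad F=\min\left(F_*,\frac d{\sqrt{\ln d}}\right),\qquad X=\frac{m_rF}{\nu}. \tag{20}$$

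Then $F\to\infty$, $F\le1/\kappa$ and $X\le\sqrt3$. Also $F=o(d)$ and $F^2=o(\nu d)$, so the end sections fit within $d$ and the total number of layers is eventually below $N$. By (19), the periodic section takes a time at most $1+o(1)$ times

$$d\left(\frac1F+\frac F{F_*^2}\right)\le\frac{2d}{F_*}+\sqrt{\ln d}\le\frac B{1-\varepsilon}+\sqrt{\ln d}.$$

The two ends take at most $(1+\varepsilon^2/6)\Delta^{-1}\ln d+C$. Since $\varepsilon$ is arbitrary, (11) is proved.

For the two materials of Ref. 2, the energy $E_{12}=V_2m_1/(m_1-m_2)$ is precisely the energy $E_{eq}$ that separates the fast and slow regimes of the single slab. In that constant-mass model, with the number of layers unrestricted,

$$\tau_{\min}\sim\frac{\hbar}{|E-E_{eq}|}\ln\frac d\ell \tag{21}$$

on both sides of $E_{eq}$. This includes the energies $E>V_2$, at which a thick slab is opaque. For $m_1=0.4m_0$, $m_2=-0.02m_0$, $V_2=0.5$ eV and $E=0.2$ eV, the coefficient in (21) is 2.4 fs, or 5.5 fs for each tenfold increase in length.

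The stacks above are designed for one energy, but the effect is not a narrow resonance. Consider two materials with constant masses $m_1>0>m_2$ and $V_2>0$, and any fixed window $E_a\le E\le E_b$ with $E_a>E_{eq}$. Write $\Delta=E-E_{eq}$ and $\Delta_a=E_a-E_{eq}$. We show that, for every $\varepsilon>0$ and all sufficiently large $d$, a single finite stack of length $d$ satisfies

$$T(E)\ge1-\varepsilon,\qquad \tau(E)\le(1+\varepsilon)\frac{\hbar\ln(d/\ell_a)}{\sqrt{\Delta_a(2\Delta-\Delta_a)}} \tag{22}$$

throughout the window, where $\ell_a$ is the value of $\ell$ at $E_a$. The bound is largest at $E_a$, where it agrees with (11). The worst-case time over the window is therefore asymptotically optimal. We now drop the normalization $v=1$.

Both materials obey $u=2\Delta+\gamma m$, with $\gamma=2V_2/(m_1-m_2)>0$. We first treat a smooth profile $0<m(z)\le m_1$ that obeys the same relation. The substitution $ds=m^{1/2}dz$, $\psi=m^{1/4}A$, $g=-\dot m/(4m)$, where dots denote $s$-derivatives, transforms (1) into

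$$\ddot A+K^2A=0,\qquad K^2=2\Delta+\gamma m-g^2-\dot g, \tag{23}$$

with $J=\mathrm{Im}(A^*\dot A)$ and $\tau=\int|A|^2ds/J$. Constant $g$ corresponds to an inverse-square taper, of the kind solved by Rayleigh¹⁰.

Let $h$ be a smooth strictly increasing step from 0 to 1 on $[0,1]$, with all derivatives vanishing at the ends, and put $g_0=\Delta_a^{1/2}$. We take $g=g_0h(s/S)$ over a length $S$, then $g=g_0$ over a length $L$, and then the reversed step back to zero. The second half of the mass profile is the mirror image of the first. Thus $m=m_1\exp(-4\int_0^sg)$, and $m=m_1$ at both faces. For fixed $S$, the length $d=\int m^{-1/2}ds$ is continuous in $L$ and lies between constant multiples of $e^{2g_0L}$. Every large $d$ is therefore obtained, with $L=\ln d/(2g_0)+O(1)$. For large $S$, $K^2$ is bounded and is at least $\Delta_a/2$, uniformly in $L$ and $E$.

We use the Liouville–Green error bound¹¹. It states that, for positive and twice continuously differentiable $K$, Eq. (23) has a solution $A=K^{-1/2}e^{i\int K}(1+\rho)$ with $\rho=\dot\rho=0$ at the right end and

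$$|\rho|,\ |\dot\rho|/K\le e^{\mathcal V}-1,\qquad \mathcal V=\int\left|K^{-1/2}\frac{d^2K^{-1/2}}{ds^2}\right|ds. \tag{24}$$

This is the outgoing solution, and it has $J=1$. We have $\dot m=-4gm$ and $\ddot m=(16g^2-4\dot g)m$, and integration by parts gives $4\int g^2m\,ds=\int\dot gm\,ds$. Consequently,

$$\mathcal V\le\frac CS+C\int|\dot g|\,m\,ds\le\frac CS+C\int_0^1h'(t)\,e^{-4g_0SH(t)}dt+Ce^{-4g_0SH(1)},$$

where $H(t)=\int_0^th$. By dominated convergence, $\mathcal V\to0$ as $S\to\infty$, uniformly in $L$ and $E$. Evaluating $A$ and $\dot A$ at the left end, we find that the reflection amplitude is $O(\mathcal V)$. On the two plateaus $K^2\ge2\Delta-\Delta_a$, so

$$\tau\le[1+O(\mathcal V)]\left[\frac{2L}{\sqrt{2\Delta-\Delta_a}}+O(S)\right].$$

Choosing first $S$ and then $d$ large gives (22), with strict inequalities, for the smooth profile.

Finally, we divide $[0,d]$ into cells of width $\delta$ and fill each with the two materials so as to preserve the integral of $m$ over the cell. Since $u=2\Delta+\gamma m$, the integral of $u$ is preserved too, at every energy. Let $\Lambda_\delta,\Lambda$ be the coefficient matrices of (1) for the stack and for the smooth profile, and $M_\delta,M$ their transfer matrices. The primitive of $\Lambda_\delta-\Lambda$ is $O(\delta)$, and $(M^{-1}M_\delta)'=M^{-1}(\Lambda_\delta-\Lambda)M_\delta$. At fixed $d$, one integration by parts gives $M_\delta-M=O(\delta)$, uniformly in $z$ and $E$. Hence (22) holds for the stack when $\delta$ is small. We have not established the corresponding statement for windows below $E_{eq}$.

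These results concern the coherent envelope-function model at normal incidence, and (11) itself shows where the logarithmic regime ends. It requires layers that become thinner as $d$ grows, and a Kane velocity larger than the mean speed $d/\tau$. Otherwise $B$ dominates, and the mean speed is set by $v_K$ and by $\sqrt3\hbar/(m_rb)$, where $b=2d/N$ is the mean period. In HgCdTe⁵, $v_K\approx10^6$ m/s is only a few times larger than $v$ in the example above. We therefore do not claim that these alloys reach the asymptotic regime, although the inequalities (8), (14) and (16) require no limit and still apply.

In conclusion, we have found the shortest traversal time that an electronic metamaterial allows at unit transmission. With a finite set of positive-mass materials the time is at least linear in the length, and a single negative-mass slab gains less than a factor of two over free flight. An aperiodic stack containing both signs of the mass reduces the time to $(\hbar/\Delta)\ln(d/\ell)$, and no stack improves this coefficient. The cost of a finite number of layers and of a weak nonparabolicity is given, again with sharp constants, by the second term in (11). For a freely graded mass the optimum is given by (8) at every length, and above $E_{eq}$ the logarithmic law extends to any fixed energy window.
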